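\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\JM}{Mierczy\'nski}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Co}{C^{\circ}}
\newcommand{\Sigmao}{\Sigma^{\circ}}
\newcommand{\Cplus}{C\setminus\{0\}}

\begin{document}
\title[Smoothness of carrying simplices]{An elementary proof of the
smoothness of carrying simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\JM\ proved that the carrying simplex of a dissipative strongly
competitive system $\dot x_i=x_if_i(x)$ is a neatly embedded $C^1$
submanifold-with-corners whenever a simple invasion condition holds. We
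give a short proof of this theorem by differential inequalities. The
normal vector is obtained as a uniform limit of ratios of solutions of
linear equations, with no use of ergodic theory, invariant manifold
theory or induction over faces. The argument also shows that the
relative interior of the carrying simplex is $C^1$ even when the
invasion condition fails.
\end{abstract}
\maketitle

\section{Introduction}

Let $C=[0,\infty)^n$, $n\ge3$, and let $f\colon C\to\reals^n$ be of class
$C^1$. This note concerns the system
\begin{equation*}
\dot x_i=F_i(x):=x_if_i(x),\qquad 1\le i\le n, \tag{E}
\end{equation*}
and its local flow $\phi_t$. The interior of $C$ is denoted by $\Co$, the
standard basis by $e_1,\dots,e_n$, and the vector $(1,\dots,1)$ by
$\one$. We write $x\le y$ if $x_i\le y_i$ for all $i$, and $x\ll y$ if
$x_i<y_i$ for all $i$. A \emph{rest point} is a zero of $F$.

Our standing assumptions are those of \cite{M99}:
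\begin{enumerate}
\item (E) is \emph{dissipative}: it has a compact global attractor
$\Gamma$;
\item (E) is \emph{strongly competitive}:
$\partial f_i/\partial x_k<0$ on $C$ for $i\ne k$;
\item $\{0\}$ is a repeller for the flow on $\Gamma$;
\item $\partial f_i/\partial x_i<0$ for all $i$ at every nonzero rest
point.
\end{enumerate}
The \emph{carrying simplex} $\Sigma$ is the attractor in $\Gamma$
complementary to $\{0\}$. We put $\Sigmao=\Sigma\cap\Co$. All that we need
to know about $\Sigma$ is contained in the following basic result of
M.~W.~Hirsch \cite{Hirsch}, on which \cite{M99} also rests.

\begin{proposition}\label{hirsch}
The set $\Sigma\subset\Cplus$ is compact and invariant. Radial projection
maps it homeomorphically onto $\Delta=\{x\in C:\sum_ix_i=1\}$. No two of
its points are related by $\ll$.
\end{proposition}

Hirsch asked when $\Sigma$ is smooth. Early sufficient conditions are due
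to Brunovsk\'y \cite{Brunovsky} and \JM\ \cite{M94}, and Bena\"{\i}m
\cite{Benaim} studied higher smoothness. The main result of \cite{M99},
Theorem~A below, gives a condition that can be checked by evaluating $f$
at $n$ points. Its proof there uses Oseledets' theorem to verify a
criterion on the Lyapunov exponents of ergodic measures on the boundary
of $\Sigma$. The criterion, which contains most of the difficulty, is
quoted from \cite{M94}. For competitive maps, Jiang, \JM\ and Wang
\cite{JMW} later proved a necessary and sufficient condition of the same
kind, by exponential separation and induction over the faces of $\Sigma$.

Here we prove Theorem~A directly from Proposition~\ref{hirsch}. We reverse
time and linearize in logarithmic coordinates. The linear equation so
obtained extends continuously to the boundary of $\Sigma$, and it has a
positive solution whose coordinates stay comparable and grow
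exponentially. Dividing any other solution by this one gives a vector
whose coordinates tend to a common limit. For a tangent vector of
$\Sigma$ the limit is zero, because $\Sigma$ is unordered. This yields a
formula for the normal vector, and the hypothesis of Theorem~A makes the
convergence in that formula uniform up to the boundary.

Several of the tools are classical. The contraction of ratios in
Lemma~\ref{ratio} is a differential form of the argument of Birkhoff and
Hopf \cite{Birkhoff,Hopf}; see \cite{GQ} for a modern account. Inequality
\eqref{kato} is a matrix version of Kato's inequality, and
Lemma~\ref{signs} is a standard fact about monotone flows
(cf.~\cite{Smith}). Invariant tangent cones of $\Sigma$ are used in
\cite{M18a,M18b}, and the proof of Lemma~\ref{invasion} begins with a
variant of \cite[Lemma~2.1]{M99}. We prove all of these in the form
needed.

\section{Statement of main results}

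By Proposition~\ref{hirsch} there is a unique continuous function
$h\colon C\to[0,\infty)$ such that
\begin{equation*}
h(\lambda x)=\lambda h(x)\quad(\lambda\ge0),\qquad \Sigma=\{h=1\}.
\end{equation*}
It is positive on $\Cplus$. If $0\ne x\ll y$, then $h(x)<h(y)$, since
otherwise $x/h(x)\ll y/h(y)$. By continuity,
\begin{equation}\label{monotone}
x\le y\quad\Longrightarrow\quad h(x)\le h(y).
\end{equation}

The $i$th coordinate axis is invariant and meets $\Sigma$ in a single
point, the \emph{axial rest point} $x^{(i)}$. Put
$x^{[j]}=\sum_{i\ne j}x^{(i)}$. The hypothesis of \cite{M99} is
\begin{equation*}
f_j(x^{[j]})\ge0\quad\text{for }1\le j\le n. \tag{A}
\end{equation*}
In ecological terms, a rare species does not decline even when each of
its competitors is at its own carrying capacity.

We have $\Sigma=\{\rho(u)u:u\in\Delta\}$, where $\rho=1/h|_\Delta$. As in
\cite[Section~3]{M18b}, $\Sigma$ is a \emph{$C^1$
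submanifold-with-corners, neatly embedded in $C$}, when $\rho$ is of
class $C^1$ on the closed simplex $\Delta$. Radial projection is then a
face-preserving $C^1$ diffeomorphism of $\Sigma$ onto $\Delta$. Moreover,
the tangent hyperplane at $x\in\Sigma$ is transverse to the ray through
$x$, and hence to every face of $C$ containing $x$.

\begin{TA}[\JM\ \cite{M99}]
If \textup{(A)} holds, then $h$ is of class $C^1$ on $\Cplus$, and
$\Sigma$ is a $C^1$ submanifold-with-corners, neatly embedded in $C$.
\end{TA}

The same proof gives the following, for which (A) is not assumed.

\begin{proposition}\label{interior}
Under the standing assumptions alone, $\Sigmao$ is a $C^1$ hypersurface.
\end{proposition}

\section{Proof of Theorem A}

The letters $c$ and $K$ denote positive constants that depend only on (E)
and may change from one occurrence to the next. Put
$b_{ik}=-\partial f_i/\partial x_k$. By compactness there is $\beta>0$
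such that, on $\Sigma$,
\begin{equation*}
b_{ik}\ge\beta\quad(i\ne k),\qquad |b_{ik}|\le K,\qquad
c\le\sum_kx_k\le K.
\end{equation*}

For $x\in\Sigma$ and $t\ge0$ let $y=y(t)=\phi_{-t}x$. When no argument is
shown, $f$, $F$ and $b_{ik}$ are evaluated at $y(t)$. Define the matrix
$M=M(t,x)=[\,b_{ik}y_k\,]$. Then
\begin{equation}\label{reverse}
\dot y_i=-y_if_i,\qquad \dot f=Mf.
\end{equation}
If $x\in\Sigmao$ and $v(t)=D\phi_{-t}(x)v(0)$, then
$\dot v_i=-f_iv_i+y_i\sum_kb_{ik}v_k$, so
\begin{equation}\label{linear}
\eta_i:=v_i/y_i\quad\text{satisfies}\quad\dot\eta=M\eta.
\end{equation}

We shall differentiate maxima and minima of finitely many locally
Lipschitz functions of $t$. Such an extremum is locally Lipschitz. For
almost every $t$, its derivative equals that of any of the functions
attaining it at $t$. Differential inequalities are understood to hold
almost everywhere.

\begin{lemma}\label{signs}
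If $x\in\Sigma$ is not a rest point, then $F(x)$ has both a positive and
a negative coordinate.
\end{lemma}

\begin{proof}
Suppose that $F(x)\ge0$ and $F(x)\ne0$. If $x_i>0$, then either
$f_i(x)>0$, or $f_i(x)=0$ and
$\dot f_i(0)=\sum_{k\ne i}b_{ik}(x)F_k(x)>0$. In both cases $y_i(t)<x_i$
for small $t>0$. Zero coordinates remain zero, so $y(t)\le\lambda x$ for
some $\lambda<1$. By \eqref{monotone}, $1=h(y(t))\le\lambda$, which is
absurd. The case $F(x)\le0$ follows by reversing the inequalities.
\end{proof}

Let $\xi=\xi(t,x)$ be the solution of $\dot\xi=M\xi$, $\xi(0)=\one$. Its
coordinates are positive, because the off-diagonal entries of $M$ are
nonnegative.

\begin{lemma}\label{growth}
For all $x\in\Sigma$, $t\ge0$ and all $i,k$ we have $\xi_i\ge ce^{ct}$
and $\xi_i\le K\xi_k$.
\end{lemma}

\begin{proof}
The diagonal entries of $M$ may be negative, so we first construct a
strict subsolution. Consider on $\Sigma$ the continuous functions
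\begin{equation*}
a(x)=\min_i\sum_kb_{ik}(x)x_k,\qquad
\theta(x)=\sum_k|F_k(x)|-\Bigl|\sum_kF_k(x)\Bigr|\ge0.
\end{equation*}
At rest points $a>0$, by assumptions (2) and (4). At all other points
$\theta>0$, by Lemma~\ref{signs}. Thus $\theta$ is bounded away from zero
on the compact set $\{a\le0\}$, and we can fix $\epsilon,\gamma>0$ with
$\epsilon a+\beta\theta\ge\gamma$ on $\Sigma$.

Choose $\sigma=\pm1$ with $|f_i|=\sigma f_i$ at the time considered. By
\eqref{reverse},
\begin{equation}\label{kato}
\sum_kM_{ik}|f_k|-\frac{d}{dt}|f_i|
=\sum_kb_{ik}\bigl(|F_k|-\sigma F_k\bigr)\ge\beta\theta(y),
\end{equation}
since the expressions in parentheses are nonnegative and the $i$th one
vanishes. Hence $w_i:=\epsilon+|f_i|$ satisfies
\begin{equation*}
\epsilon\le w_i\le K,\qquad
(Mw-\dot w)_i\ge\epsilon a(y)+\beta\theta(y)\ge\gamma.
\end{equation*}

Now put $m=\min_i\xi_i/w_i$ and $S=\sum_ky_k\xi_k$. Let $i$ attain the
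minimum. The vector $\xi-mw$ is nonnegative and its $i$th coordinate is
zero, so
\begin{align*}
w_i\dot m=\dot\xi_i-m\dot w_i
&=\bigl(M(\xi-mw)\bigr)_i+m(Mw-\dot w)_i\\
&\ge\beta\sum_ky_k(\xi_k-mw_k)+\gamma m\;\ge\;cS,
\end{align*}
where the last step uses $\sum_ky_kw_k\le K$. Thus $\dot m\ge cS$. Since
$\xi_k\ge\epsilon m$ for all $k$, we have $S\ge cm$. Together with
$m(0)\ge c$ this gives $m\ge ce^{ct}$. Finally,
$\dot\xi_k\le KS\le K\dot m$ for every $k$, and therefore
$\epsilon m\le\xi_k\le1+Km\le Km$.
\end{proof}

\begin{lemma}\label{ratio}
Let $x\in\Sigma$, and let $g\colon[0,\infty)\to\reals^n$ be continuous
with $|g_i(t)|\le N(1+t)$. If $\dot\zeta=M\zeta+g$ and $\zeta(0)=0$, then
there is a number $p$ such that
\begin{equation*}
|\zeta_i(t)/\xi_i(t)-p|\le KNe^{-ct}\quad\text{for all $i$ and all
$t\ge0$}.
\end{equation*}
\end{lemma}

\begin{proof}
The ratios $r_i=\zeta_i/\xi_i$ satisfy
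\begin{equation}\label{averaging}
\dot r_i=\sum_{k\ne i}b_{ik}y_k\frac{\xi_k}{\xi_i}\,(r_k-r_i)
+\frac{g_i}{\xi_i}.
\end{equation}
By Lemma~\ref{growth}, the coefficient of $r_k-r_i$ lies between $cy_k$
and $K$, and $|g_i/\xi_i|\le KNe^{-ct}$. Put
$\delta=\max_kr_k-\min_kr_k$. If $r_i$ is the largest ratio and $r_l$ the
smallest, then
\begin{align*}
\dot\delta=\dot r_i-\dot r_l
&\le c\sum_ky_k\bigl[(r_k-r_i)-(r_k-r_l)\bigr]+KNe^{-ct}\\
&\le-c\delta+KNe^{-ct}.
\end{align*}
As $\delta(0)=0$, we get $\delta\le KNe^{-ct}$ with a smaller $c$. Then
\eqref{averaging} gives $|\dot r_i|\le KNe^{-ct}$. So each $r_i$
converges at the stated rate, and the limits agree because $\delta\to0$.
\end{proof}

Hypothesis (A) is needed only to estimate the function
\begin{equation*}
E_j(t,x)=\exp\Bigl(-\int_0^tf_j(\phi_{-s}x)\,ds\Bigr).
\end{equation*}
This function is continuous on $[0,\infty)\times\Sigma$, and
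$y_j(t)=x_jE_j(t,x)$.

\begin{lemma}\label{invasion}
If \textup{(A)} holds, then $E_j(t,x)\le K(1+t)$ for all $x\in\Sigma$ and
$t\ge0$.
\end{lemma}

\begin{proof}
For $x\in\Sigma$, \eqref{monotone} gives
$x_k/x^{(k)}_k=h(x_ke_k)\le1$. Hence $x\le x^{[j]}+x_je_j$, with equality
in the $j$th coordinate. By competitiveness and (A),
\begin{equation*}
f_j(x)\ge f_j(x^{[j]}+x_je_j)\ge f_j(x^{[j]})-Kx_j\ge-Kx_j
\quad\text{on }\Sigma.
\end{equation*}
If $x_j=0$, then $f_j\ge0$ along the orbit and $E_j\le1$. If $x_j>0$,
then $\frac{d}{dt}(1/y_j)=f_j/y_j\ge-K$, so $1/x_j\le1/y_j(t)+Kt$.
Multiplying by $y_j(t)\le K$ gives $E_j\le1+Kt$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix $j$. For $x\in\Sigma$ let $\zeta=\zeta(t,x)$ solve
\begin{equation*}
\dot\zeta=M\zeta+g,\qquad\zeta(0)=0,\qquad\text{where }g_i=b_{ij}E_j.
\end{equation*}
Both $\zeta$ and $\xi$ depend continuously on $x\in\Sigma$. By
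Lemmas~\ref{ratio} and~\ref{invasion}, the limit
\begin{equation}\label{normal}
p_j(x)=\lim_{t\to\infty}\frac{\zeta_i(t,x)}{\xi_i(t,x)}
\end{equation}
exists uniformly on $\Sigma$ and is independent of $i$. In particular,
$p_j$ is continuous on all of $\Sigma$.

We claim that $(\partial h/\partial x_j)(x)=p_j(x)$ for $x\in\Sigmao$. For
$0<|s|<x_j$, the point $x+se_j$ lies between $x$ and $(1+s/x_j)x$ in the
order $\le$. By \eqref{monotone}, the difference quotient
$d_s=(h(x+se_j)-1)/s$ lies in $[0,1/x_j]$. It therefore suffices to show
that if $d_s\to d$ along a sequence $s\to0$, then $d=p_j(x)$. Along such
a sequence the points $z_s=(x+se_j)/h(x+se_j)$ of $\Sigma$ satisfy
\begin{equation*}
\frac{z_s-x}{s}=\frac{e_j-d_sx}{h(x+se_j)}\longrightarrow e_j-d\,x.
\end{equation*}
Consequently, for each $t\ge0$,
\begin{equation*}
v(t):=D\phi_{-t}(x)(e_j-d\,x)=\lim\frac{\phi_{-t}z_s-\phi_{-t}x}{s}.
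\end{equation*}
No two points of $\Sigma$ are related by $\ll$, so neither $0\ll v(t)$
nor $v(t)\ll0$ can hold. The same is then true of the vector $\eta(t)$
defined in \eqref{linear}. On the other hand,
$\eta(0)=e_j/x_j-d\,\one$ and $g=Me_j/x_j$, so uniqueness for the linear
equation gives
\begin{equation*}
\eta=e_j/x_j+\zeta-d\,\xi.
\end{equation*}
Since $\xi_i\to\infty$, it follows that $\eta_i/\xi_i\to p_j(x)-d$ for
every $i$. If this limit were nonzero, all coordinates of $\eta(t)$ would
have the same strict sign for large $t$. Hence $d=p_j(x)$, as claimed.

By homogeneity, the partial derivatives of $h$ on $\Co$ are the
coordinates of the map $P(z)=(p_1,\dots,p_n)(z/h(z))$, which is
continuous on $\Cplus$. The identity
\begin{equation*}
h(z')-h(z)=\int_0^1\bigl\langle P(z+s(z'-z)),\,z'-z\bigr\rangle\,ds
\end{equation*}
holds for $z,z'\in\Co$, and by continuity for $z,z'$ in the convex set
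$\Cplus$. Thus $h$ is $C^1$ on $\Cplus$, boundary included, and
$\rho=1/h$ is $C^1$ on $\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{interior}]
On $\Sigmao$ we have $E_j=y_j/x_j\le K/x_j$ without assuming (A). So
Lemma~\ref{ratio} applies with $N=K/x_j$, and the limit \eqref{normal}
exists locally uniformly on $\Sigmao$. The proof of the claim above is
unchanged, whence $h$ is $C^1$ on $\Co$. By Euler's identity,
$\langle\nabla h(x),x\rangle=1$ on $\Sigmao$, so $1$ is a regular value.
\end{proof}

\section{Discussion}

\begin{remark}
If $\partial f_i/\partial x_i<0$ everywhere, as for competitive
Lotka--Volterra systems, the proof is shorter still. In that case
$cS\le\dot\xi_i\le KS$ for all $i$, which gives Lemma~\ref{growth} at
once. Neither Lemma~\ref{signs} nor the subsolution $w$ is then needed.
\end{remark}

\begin{remark}
The proof of Theorem~A works whenever the quotients $E_j/\xi_i$ decay
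exponentially, uniformly on $\Sigma$. This is the counterpart of the
inequality between principal and external Lyapunov exponents in
\cite{JMW}. Some condition is necessary at the boundary, since $\Sigma$
can have a peak at an axial rest point \cite{Peaks}.
\end{remark}

\begin{remark}
Smoothness of the carrying simplex in the interior of the orthant is
described as an open problem in the introductions of \cite{M18b} and
\cite{MNR}. Proposition~\ref{interior} establishes $C^1$ smoothness there
for the systems (E); we have not found this statement in the literature.
We do not treat competitive maps. Nor do we treat the separate
$C^{k+1}$ criterion of \cite[Theorem~B]{M99}, which requires further
hypotheses and is based on \cite{Benaim}.
\end{remark}

\end{document}
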